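# Set Intersection and Two-Pattern Indexing in Nearly Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani and Nielsen proved that a pointer machine needs $n^{2-o(1)}/Q$ space to report the $t$ common elements of two stored sets in time $O(Q+t)$. They conjectured that, even on a RAM, $Q=n^{1-\varepsilon}$ rules out linear space. We show that in the cell-probe model almost all of their exponent disappears in this regime: the space drops from $n^{1+\varepsilon}$ to $n^{1+O(\varepsilon^{3/2}\sqrt{\log(1/\varepsilon)})}$. The same holds for two-pattern and forbidden-pattern document indexing, and for every Boolean combination of a constant number of patterns.

For large outputs we obtain two further results. When the sets are read-only, we give nearly matching unconditional bounds on the trade-off between index size and probes. On the word RAM, we improve the linear-space query time from $t(n/t)^{1/2}$ to $\tilde O(t(n/t)^{0.407})$. The conjecture as literally stated remains open.

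## 1 Introduction

In this paper we give upper bounds for the reporting problems whose pointer machine complexity was determined by Afshani and Nielsen [1]. They argued that the pointer machine is a good guide to the true complexity of these problems, and conjectured that their bound for set intersection survives, in a weak form, on the RAM. We examine the regime of that conjecture, where the space is close to linear and the search overhead is large. There the pointer machine turns out to be a poor guide to the number of memory accesses that a query needs.

Throughout, $n$ is the input size, $t$ is the output size, and space is measured in words of $w=\Theta(\log n)$ bits. The notation $\tilde O$ hides polylogarithmic factors in $n$.

### 1.1 New and Previous Results

| Model | Query bound | Space | Source |
|---|---|---|---|
| Pointer machine | $O(Q+t)$ | at least $n^{2-o(1)}/Q$ | [1] |
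| Word RAM | $O(Q+t)$ | $O(n\cdot(n/Q))$ | see [11] |
| Word RAM | $O(Q+t)$ | $O(n\cdot(n/Q)^{84/85})$ | [16] |
| Word RAM | $O(t(n/t)^{1/2})$ | $O(n)$ | [7] |
| Cell probe | $O(Q+t)$ | $O(n\cdot(n/Q)^{\delta})$ | Theorem 4(i) |
| Cell probe | $O(t(n/t)^{\delta})$ | $O(n)$ | Theorem 4(ii) |
| Cell probe | $O(n/2^{(\log n)^{2/7}}+t)$ | $O(n)$ | Theorem 4(iii) |
| Cell probe, read-only sets | $O(T)$ | $nt/T$, tight up to $O((n/t)^\delta\log n)$ | Theorem 5 |
| Word RAM | $\tilde O(t(n/t)^{0.407})$ | $O(n)$ | Theorem 6 |

*Table 1. Bounds for set intersection reporting. The constant $\delta>0$ is arbitrary. The table assumes $Q\ge n^{1-\varepsilon}$, and also $t\ge n^{1-\varepsilon}$ in the rows that contain $n/t$, for a sufficiently small constant $\varepsilon>0$.*

#### 1.1.1 Set Intersection Queries

In the set intersection (SI) problem we store sets of total size $n$. A query names two of them and asks for their common elements.

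**Previous Results.** Cohen and Porat [7] use linear space and $O(\sqrt{nt})$ time for a nonempty answer. Storing the answers for all pairs of sets larger than $Q$ gives time $O(Q+t)$ and space $O(n^2/Q)$. Afshani and Nielsen [1] showed that this is optimal on a pointer machine, up to $n^{o(1)}$ factors. Their explicit bound implies that linear space forces $Q\ge n/\log^{O(1)}n$. They also made the following conjecture.

> **Conjecture [1].** For every fixed $\varepsilon>0$, a RAM data structure for SI with query time $O(n^{1-\varepsilon}+t)$ needs $\omega(n)$ space.

Goldstein et al. [11] conjectured that the entire curve $n^2/Q$ is optimal on the RAM. Alman and Vassilevska Williams [3] recently found a new data structure for the counting variant, and Smith [16] refuted the conjecture of [11]. For $Q=n^\tau$ he saves a factor $n^{\min\{\tau/14,(1-\tau)/85\}}$. For $Q=n^{1-\varepsilon}$ with small $\varepsilon$, this lowers the space from $n^{1+\varepsilon}$ to $n^{1+84\varepsilon/85}$.

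Lower bounds for set disjointness with read-only input were given by Garg et al. [10].

**Our Results.** Our main result is that in the cell-probe model the constant $84/85$ can be replaced by one that tends to zero with $\varepsilon$. We achieve $O(n^{1-\varepsilon}+t)$ probes with space
$$n^{1+O(\varepsilon^{3/2}\sqrt{\log(1/\varepsilon)})}.$$
So no cell-probe argument can establish the pointer machine bound, or even a fixed fraction of its excess exponent $\varepsilon$. Exactly linear space suffices for $O(n/2^{(\log n)^{2/7}}+t)$ probes, which is impossible on a pointer machine.

Next, suppose that the sets are given as read-only sorted arrays and we pay only for an additional index. For outputs of size at most $t$, with $t$ large, we show that $T$ probes require and permit an index of about $nt/T$ words. The lower bound already holds if the queries are restricted to disjoint pairs of sets. Thus supporting all pairs costs hardly more than supporting a matching.

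Finally, we account for the computation. For large outputs we give a linear-space word RAM structure with query time $\tilde O(t(n/t)^{(\omega-1)/(\omega+1)+\delta})$, where $\omega<2.372$ is the matrix multiplication exponent [2]. This is a polynomial improvement on the bound of Cohen and Porat. It is consistent with [1], whose lower bounds concern query times that are linear in $t$ for large $t$.

#### 1.1.2 Two-Pattern and Related Queries

Here we store documents of total length $n$, and a query consists of two patterns. It asks for the documents that contain both (2P), the first but not the second (FP), or neither (2FP).

**Previous Results.** The 2P problem is due to Ferragina et al. [8] and the FP problem to Fischer et al. [9]. Linear-space solutions take about $\sqrt{nt}$ time, and the pointer machine bound $n^{2-o(1)}/Q$ holds for all three problems. See [1] for the history.

**Our Results.** Theorem 4 applies to all three problems, and to any Boolean function of a constant number of patterns. Theorem 6 applies to 2P. In each case the total length of the patterns is added to the query bound.

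### 1.2 Technical Preliminaries

**The Models.** In the cell-probe model a query pays for each word that it reads, and computation is free. On the word RAM it pays for every operation. Our structures are static, their query algorithms are deterministic, and all query bounds are worst case. As in the conjecture, preprocessing time is not restricted.

**An important remark.** We do not settle the conjecture. Theorem 4 bounds probes and not time, and for fixed $\varepsilon$ it loses a small polynomial factor in either the space or the probes. All our upper bounds concern large search overheads or large outputs.

**Colored Arrays.** We treat all the problems at once. The input is an array $A[1..n]$ of colors from $\{1,\dots,D\}$, where $D\le n$. A *$k$-interval query* consists of intervals $I_1,\dots,I_k$ and a function $f:\{0,1\}^k\to\{0,1\}$. It asks for all colors $x$ with $f(\chi_1,\dots,\chi_k)=1$, where $\chi_i$ indicates whether $x$ occurs in $A[I_i]$.

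For SI, the array is the concatenation of the sets, with the elements renamed. For pattern queries, it is the document array of the suffix tree [14], and each pattern is converted to its interval in time proportional to its length.

We store $A$ and, for every color, the sorted list of its positions. We also use the linear-space structure of Alstrup, Brodal and Rauhe [6], which decides in constant time whether a static set of word-sized integers meets a given interval. Applied to the keys $(A[i]-1)n+i$, it tests in constant time whether a color occurs in an interval.

**Known Frameworks.** We use the idea of *coded caching*, due to Maddah-Ali and Niesen [13]. A server broadcasts exclusive-ors of messages intended for different receivers, and each receiver cancels the other messages using its cache. In coded distributed computing [12], a receiver recomputes the other messages from raw data.

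The underlying combinatorial object is a placement delivery array [17], or equivalently a decomposition of a dense graph into induced matchings. The original scheme splits the data into exponentially many blocks. Shanmugam, Tulino and Dimakis [15] reduced this to polynomially many, using the geometric graphs of Alon, Moitra and Sudakov [4].

**Our Techniques.** We regard the queries as receivers and the memory as the broadcast. A query fills its "cache" by reading a $\mu$ fraction of the input. It then reads its own part of the broadcast, which is about as long as its answer.

An ideal caching scheme has a broadcast of length $t/\mu$, however many queries there are. For $\mu=t/n$ this means linear space and $O(t)$ probes. After rounding, only $(n/t)^{O(1)}$ different queries remain, so for large $t$ we can afford polynomially many blocks.

We therefore need a scheme that is nearly ideal when $\mu$ is polynomially small. Section 2 builds one. It follows the geometric idea of [4], but uses Gaussian weights so that the exponents of the cache and the broadcast nearly cancel.

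The closest data structure is Smith's [16], which also adds the answers of many pairs into one array. He stores a low-rank correction for each pair. We recompute the correction from the input, which allows far more sharing at the price of more computation.

## 2 Sharing One Array among Many Queries

In this section the queries are just the numbers $1,\dots,K$.

**Lemma 1.** *Let $K\ge2$, $0<\theta\le1/12$ and $1/K\le\mu\le1$, and put $\Gamma=128\,\theta^{-3/2}K^{13\theta}$. There exist*

- *a set $\mathcal B$ of $L\le K^{O(\theta^{-2}\log(1/\theta))}$ blocks, with a probability distribution $\nu$,*
- *a set of slots, with widths $\rho(\cdot)$, and*
- *for each query $q$, a set $C_q\subseteq\mathcal B$ and an injective map $s_q$ from $\mathcal B\setminus C_q$ to the slots,*

*with the following properties.*

*(a) $\nu(C_q)\le\mu$ for every $q$.*

*(b) If $s_q(b)=s_{q'}(b')$ and $q\ne q'$, then $b'\in C_q$.*

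*(c) $\rho(s_q(b))\ge\nu(b)$ for all $q$ and $b\notin C_q$, and the total width of the slots is at most $\Gamma/\mu$.*

*Proof.* Set
$$d=\lceil5\theta^{-2}\ln K\rceil,\qquad \sigma=\theta^{-5/2},\qquad \Lambda=(1+10\theta)\ln(4/\mu)+3\theta\ln K,\qquad \tau=\sigma\sqrt{2d\Lambda}.$$
We have $5\theta^{-2}\ln K\le d\le6\theta^{-2}\ln K$ and $3\theta\ln K\le\Lambda\le6\ln K$. These give
$$d\le\theta\tau,\qquad 2\tau/d+1\le4\theta^{-3/2},\qquad e^\Lambda\le16K^{13\theta}/\mu. \tag{1}$$

**The Blocks.** Let $\gamma$ be the probability distribution on $\mathbb Z^d$ with $\gamma(b)$ proportional to $e^{-|b|^2/2\sigma^2}$. Write $\Theta(x)=\sum_{z\in\mathbb Z}e^{-(z-x)^2/2\sigma^2}$. By Poisson summation, $\Theta$ is a cosine series with positive coefficients, so $\Theta(x)\le\Theta(0)$. Each coordinate $z$ of a sample from $\gamma$ therefore satisfies
$$\mathbb E\,e^{\lambda z}=e^{\lambda^2\sigma^2/2}\,\Theta(\lambda\sigma^2)/\Theta(0)\le e^{\lambda^2\sigma^2/2}\qquad\text{for all real }\lambda .$$
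It follows that $\mathbb E z^2\le\sigma^2$. Since the coordinates are independent, it also follows that for $u\in\{-1,1\}^d$ and $x\ge0$,
$$\gamma\{b:|\langle b,u\rangle|\ge x\}\le2e^{-x^2/(2\sigma^2d)}. \tag{2}$$

Let $\mathcal B=\{b\in\mathbb Z^d:|b|^2\le2\sigma^2d\}$, and let $\nu$ be $\gamma$ conditioned on $\mathcal B$. Markov's inequality gives $\gamma(\mathcal B)\ge1/2$, so $\nu\le2\gamma$. Every block has $\gamma(b)\ge(e\,\Theta(0))^{-d}$, and $\Theta(0)\le1+\sigma\sqrt{2\pi}$. Hence $L\le(10\sigma)^d$, which is the claimed bound.

**The Queries.** Choose $u_1,\dots,u_K\in\{-1,1\}^d$ with $|\langle u_q,u_{q'}\rangle|\le\theta d$ for all $q\ne q'$. Such vectors exist, because a random pair violates the condition with probability at most $2e^{-\theta^2d/2}\le2K^{-5/2}$. Define
$$C_q=\{b\in\mathcal B:|\langle b,u_q\rangle|\ge(1-3\theta)\tau\}.$$
For $\theta\le1/12$ we have $(1-3\theta)^2(1+10\theta)\ge1$. So (2) gives $\nu(C_q)\le4e^{-(1-3\theta)^2\Lambda}\le\mu$, which is (a).

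**The Slots.** For $b\in\mathcal B\setminus C_q$, we move $b$ in direction $u_q$ as far as possible without letting its inner product with $u_q$ exceed $\tau$. Precisely, put
$$v=\langle b,u_q\rangle,\qquad j=\lfloor(\tau-v)/d\rfloor,\qquad c=b+ju_q,\qquad s_q(b)=(c,j).$$
Then $0\le j\le2\tau/d$ and $\tau-d<\langle c,u_q\rangle\le\tau$. The map $s_q$ is injective, since $b=c-ju_q$. The slots are the pairs $(c,j)$ that arise in this way, and their widths are $\rho(c,j)=2e^\Lambda\gamma(c)$.

**Analysis.** Suppose that $s_q(b)=s_{q'}(b')=(c,j)$ with $q\ne q'$. Then $b'=c-ju_{q'}$, and by (1),
$$\langle b',u_q\rangle>\tau-d-(2\tau/d)\,\theta d\ge(1-3\theta)\tau .$$
So $b'\in C_q$, which is (b).

For (c), note that $0\le v+jd\le\tau$. Therefore
$$|c|^2-|b|^2=\frac{(v+jd)^2-v^2}{d}\le\frac{\tau^2}{d}=2\sigma^2\Lambda ,$$
and so $\nu(b)\le2\gamma(b)\le2e^\Lambda\gamma(c)=\rho(c,j)$. The total width is at most $2e^\Lambda(2\tau/d+1)$, which is at most $\Gamma/\mu$ by (1). ∎

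We say that $q$ *caches* the blocks in $C_q$. The next two lemmas keep the notation of Lemma 1.

**Lemma 2.** *Suppose that each query $q$ and block $b$ have a message $M(q,b)$ of at most $\nu(b)x+y$ words. There is an array of at most $\Gamma x/\mu+KLy$ words with the following property. For each $q$, all messages $M(q,\cdot)$ can be recovered, up to trailing zeros, from at most $x+Ly$ words of the array together with the messages of all queries on the blocks that $q$ caches.*

*Proof.* Give each slot $s$ a segment of $\lfloor\rho(s)x+y\rfloor$ words. Store in it the exclusive-or of all messages $M(q,b)$ with $s_q(b)=s$, aligned to the left and padded with zeros. They fit by (c). There are at most $KL$ slots, which gives the size bound.

For each $b\notin C_q$, query $q$ reads the first $\lfloor\nu(b)x+y\rfloor$ words of slot $s_q(b)$. This is at most $x+Ly$ words in total. By injectivity, every other message in that slot belongs to a different query. By (b), it belongs to a block that $q$ caches, so $q$ can cancel it. The messages $M(q,b)$ with $b\in C_q$ are given. ∎

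We will cut the input into small *pieces* and distribute them among the blocks. Put $a=\lceil\log_2(2(K+1)L)\rceil$.

**Lemma 3.** *Suppose that there are $P$ pieces, and that piece $p$ contributes $y_{q,p}\in[0,z]$ elements to the answer of $q$, where $\sum_py_{q,p}\le x$ for every $q$. The pieces can be assigned to blocks so that every block $b$ receives at most $2\nu(b)P+a$ pieces and contributes at most $2\nu(b)x+az$ elements to every answer.*

*Proof.* Assign the pieces independently according to $\nu$. Let $X$ be a sum of independent variables in $[0,1]$ with mean at most $m$. Then $\mathbb E\,2^X\le e^m$, so $\Pr[X\ge2m+a]\le2^{-a}$. Apply this to the number of pieces in each block, and to each contribution divided by $z$. These are $(K+1)L$ events, so with probability at least $1/2$ none of them occurs. ∎

## 3 Two-Pattern Document Indexing and Related Problems

**Theorem 4.** *Fix $k\ge1$ and $0<\delta<1/2$. There is an $\varepsilon=\Omega_k(\delta^2/\log(1/\delta))$ such that $k$-interval queries have cell-probe data structures with each of the following bounds.*

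*(i) For any integer $Q$ with $n^{1-\varepsilon}\le Q\le n$: space $O(n(n/Q)^\delta)$ and $O(Q+t)$ probes.*

*(ii) Space $O(n)$ and $O(\hat t\,(n/\hat t)^\delta)$ probes, where $\hat t=\max\{t,n^{1-\varepsilon}\}$.*

*(iii) Space $O(n)$ and $O(n/2^{(\log n)^{2/7}}+t)$ probes.*

Given a small $\varepsilon$, part (i) can be applied with $\delta=O(\sqrt{\varepsilon\log(1/\varepsilon)})$. This gives the bound stated in the introduction.

We prove the three parts together. For (ii) put $Q=\lceil n^{1-\varepsilon}\rceil$, and for (iii) put $Q=\lceil n/2^{(\log n)^{2/7}}\rceil$. We assume that $n$ is large.

The structure has one *level* for each $r=Q,2Q,4Q,\dots$, as long as $N=\lceil n/r\rceil$ is at least a suitable constant $N_0$ depending on $k$. We now describe level $r$.

**The Queries.** Cut $A$ into at most $N$ *chunks* of length $r$, the last possibly shorter. A query is *coarse* if each of its intervals is a union of chunks, possibly empty. There are at most $2^{2^k}N^{2k}\le N^{2k+1}$ coarse queries, and we put $K=N^{2k+1}$.

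A color is *heavy* if it occurs more than $N$ times, and *light* otherwise. There are at most $r$ heavy colors. For a coarse query $q$, let $Y_q$ be the set of light colors in its answer. We call $q$ *small* if $|Y_q|\le(2k+1)r$. Only small queries will have messages.

**The Pieces.** The *weight* of a color is one plus its number of occurrences. Go through the light colors in increasing order and cut them greedily into pieces of weight between $N$ and $2N$, the last possibly lighter. There are $P=O(r)$ pieces. Reading the position lists of one piece takes $O(N)$ probes, and it determines the contribution of that piece to every $Y_q$.

Apply Lemma 1, with $\theta$ and $\mu$ to be chosen below. Then apply Lemma 3 to the small queries, with $z=2N$. Our parameters will satisfy
$$KLaN\le r. \tag{3}$$
The *directory* of the level lists the heavy colors, the boundaries of the pieces, the block of each piece, and the small queries. It has $O(r)$ words.

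**The Messages.** Block $b$ contains at most $r_b=\lceil 2\nu(b)(2k+1)r\rceil+2aN$ colors of any small $Y_q$. It contains at most $2N(2\nu(b)P+a)=O(Nr_b)$ colors in all, and the directory determines which colors these are.

Let $M(q,b)$ encode the part of $Y_q$ that lies in $b$, as a subset of the colors of $b$. This takes $O(r_b\log N)$ bits. For the other queries let the message be empty. We store the array of Lemma 2, with $x=O(r\log N/w)$ and $y=O(aN)$. By (3), the space of the level is
$$O\!\left(r+\frac{\Gamma r\log N}{\mu w}\right). \tag{4}$$

**Answering a Query.** At each level, replace every query interval by the union of the chunks that it contains. This trims at most $2kr$ positions in total and yields a coarse query $q$. The two answers can differ only in colors that occur at trimmed positions. In particular, $q$ is small if $t\le r$.

We use the first level at which $q$ is small. It is found with one probe per level, and it has $r\le\max\{Q,2t\}$. If there is no such level, then $Q+t=\Omega(n)$ and we read all of $A$.

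At the chosen level we read the directory and all pieces in the blocks that $q$ caches. By Lemma 1(a) and Lemma 3, there are at most $2\mu P+La$ such pieces. They determine all messages on these blocks, so Lemma 2 recovers $Y_q$ with $O(r)$ further probes.

Every color in the true answer lies in $Y_q$, or is heavy, or occurs at a trimmed position. We test each of these $O(r)$ candidates with $O(1)$ probes. Using (3), the total number of probes is
$$O(r+\mu n). \tag{5}$$

**The Parameters.** For (i) and (ii), take $\theta=\delta/(26(2k+1))$, so that $\Gamma=O(N^{\delta/2})$. The left side of (3) is then at most $N^c$ for some $c=O_k(\delta^{-2}\log(1/\delta))$. Since $N\le2n^\varepsilon$ and $r\ge n^{1-\varepsilon}$, condition (3) holds with $\varepsilon=1/(4c)$.

For (i), take $\mu=1/N$. Then (5) is $O(r)=O(Q+t)$, and (4) is $O(nN^{\delta/2})$. The sum over the levels is geometric and is $O(n(n/Q)^\delta)$.

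For (ii), take $\mu=N^{\delta-1}$. Then (4) is $O(r+nN^{-\delta/2})$, which sums to $O(n)$. The bound (5) is $O(r(n/r)^\delta)$, and $r=O(\hat t)$.

For (iii), take $\mu=1/N$ and $\theta=1/\ln K$, which is at most $1/12$ if $N_0$ is large enough. Now $\Gamma=O(\log^{3/2}N)$ and $L=2^{O(\log^3N\log\log N)}$. Since $\log N=O((\log n)^{2/7})$, the left side of (3) is $n^{o(1)}$, so (3) holds. The bound (5) is again $O(r)$. A level uses $O(r+n\log^{5/2}N/w)$ words, and there are $O((\log n)^{2/7})$ levels. The total space is $O(n+n\log n/w)=O(n)$. ∎

## 4 Set Intersection with Read-Only Input

In this section each set is given as a sorted array of positive integers, together with its address and length. These arrays cannot be changed and do not count as space. A query may probe them as well as an index of $R$ words.

**Theorem 5.** *Consider SI indexes that answer every query whose output has at most $t$ elements.*

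*(i) For every $0<\delta<1/2$ there is an $\varepsilon>0$ such that, whenever $t\ge n^{1-\varepsilon}$ and $t\log n\le T\le n$, there is an index with $O(T)$ probes and $R=O\big((nt/T)(n/t)^\delta\big)$.*

*(ii) If $1\le t\le T\le n/18$, then every deterministic index with at most $T$ probes has $R\ge nt/(36\,Tw)$.*

Taking $t=\lceil n^{1-\varepsilon}\rceil$ and $T=O(t)$ in (ii) shows that the conjecture does hold for structures that add only $o(n)$ bits to the sorted arrays.

### 4.1 The Upper Bound

Let $N=\lceil n/t\rceil$. If one of the two sets has at most $T/\log n$ elements, we look each of them up in the other set by binary search. At most $N$ sets are larger than this, and we call them *large*. We take $K=N^2$. The queries that receive messages are the pairs of large sets with at most $t$ common elements.

Cut the universe into intervals that each hold between $N^2$ and $N^2+N$ entries of large sets, the last possibly fewer. These are the pieces, and there are $P=O(n/N^2)$ of them. Apply Lemma 1 with $\theta=\delta/26$ and $\mu=T/n$, and Lemma 3 with $z=2N^2$. For sufficiently small $\varepsilon$ we have $KLaz\le t$.

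The directory lists the large sets, the pairs that receive messages, the block of each piece, and the position at which each piece starts in each large set. It has $O(K+PN)=O(t)$ words.

The message $M(q,b)$ is the list of common elements of the pair $q$ in block $b$. Lemma 2, with $x=2t$ and $y=az$, gives an array of $O(\Gamma t/\mu+t)=O((nt/T)N^\delta)$ words.

A query reads the directory, the pieces in the blocks that it caches, and $O(t)$ words of the array. This takes $O(t+\mu Pz+Laz)=O(T)$ probes. ∎

### 4.2 The Lower Bound

We use an encoding argument in the style of Yao [18]. Put $s=\lceil8T/t\rceil$ and $p=\lfloor n/(18T)\rfloor$. Then $st\le9T$ and $p\ge n/(36T)$.

**The Sets.** There are $p$ pairs $(A_i,B_i)$, and $A_i=\{2,4,\dots,2st\}$ for every $i$. Divide the positions $1,\dots,st$ of $B_i$ into $t$ groups of size $s$, and choose one *special* position in each group. Position $y$ of $B_i$ holds $2y$ if it is special, and $2y+1$ otherwise. One more fixed set brings the total size to $n$.

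The intersection $A_i\cap B_i$ has $t$ elements and reveals the special positions of $B_i$. There are $s^{pt}$ such inputs.

**Analysis.** Run the $p$ queries $(A_i,B_i)$ in order and number their probes, of which there are at most $pT$. Record the index, and the numbers of the probes that read a special position for the first time. This set of numbers has size at most $pt$, so there are at most $(eT/t)^{pt}$ possibilities for it.

The record determines the outcome of every probe. It therefore determines all $p$ answers, and hence the input. So
$$2^{Rw}(eT/t)^{pt}\ge s^{pt}\ge(8T/t)^{pt},$$
which gives $Rw\ge pt\ge nt/(36T)$. ∎

## 5 A Linear-Space Structure for the Word RAM

Let $2\le\omega\le3$ be any constant such that two $m\times m$ matrices of $O(\log n)$-bit integers can be multiplied in $\tilde O(m^\omega)$ time. We may take $\omega=2.372$ [2]. Put $\kappa=(\omega-1)/(\omega+1)$, which is then less than $0.407$.

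**Theorem 6.** *For every $0<\delta<1/2$ there is an $\varepsilon>0$ such that the colors common to two intervals can be reported on the word RAM with $O(n)$ space and query time $\tilde O(\hat t\,(n/\hat t)^{\kappa+\delta})$, where $\hat t=\max\{t,n^{1-\varepsilon}\}$. In particular, this holds for SI and 2P.*

The expensive step in Section 3 is computing all messages on the cached blocks. Here we choose the messages so that matrix multiplication can compute them.

There is one level for each $r=2^i\lceil n^{1-\varepsilon}\rceil$ with $N=\lceil n/r\rceil\ge\log^2n$. Heavy colors, weights and pieces are defined as in Section 3.

**The Queries.** Let $\lambda=\lceil N^\kappa\rceil$. Cut $A$ into chunks of length $\lambda r$ and build a balanced binary tree on the chunks. Its nodes define $m=\Theta(N^{1-\kappa})$ *canonical* intervals. By the choice of $\kappa$,
$$m^\omega=O(N^{1+\kappa})\qquad\text{and}\qquad\lambda m=\Theta(N). \tag{6}$$
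There are at most $K=N^2$ pairs of canonical intervals. For such a pair $q$, let $Y_q$ be the set of light colors common to both intervals. We call $q$ *small* if $|Y_q|\le r$.

A query trims its two intervals to chunk boundaries and splits each into $O(\log n)$ canonical intervals. It uses the first level at which all $O(\log^2n)$ resulting pairs are small. They are all small if $t\le r$, so this level has $r=O(\hat t)$. If there is no such level, then $\hat t=\Omega(n/\log^2n)$ and we scan $A$.

The candidates are the heavy colors, the $O(\lambda r)$ colors at trimmed positions, and the colors in the sets $Y_q$. Testing them and removing duplicates takes $\tilde O(\lambda r)$ time. It remains to recover one small $Y_q$ in time $\tilde O(rN^{\kappa+\delta})$.

**The Messages.** Apply Lemma 1 with $\theta=\delta/52$ and $\mu=N^{\delta-1}\log n$. Then $\mu\le1$ and $\Gamma=O(N^{\delta/2})$. Apply Lemma 3 to the small pairs, with $z=2N$. For sufficiently small $\varepsilon$ we have
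$$KLaN\log n\le r. \tag{7}$$
Block $b$ has weight $n_b=O(\nu(b)n+aN)$. It contains at most $r_b=\lceil2\nu(b)r\rceil+2aN$ colors of any small $Y_q$.

For each block $b$, choose $\lceil\log_2(2Kn)\rceil$ functions independently from a universal hash family that maps colors to $2r_b$ buckets. With probability at least $1/2$, one function separates a given color of $Y_q$ in $b$ from all other colors of $Y_q$ in $b$. By a union bound, we can fix the functions so that, for every small $q$, every color of $Y_q$ is separated by at least one of them.

For a small $q$, the message $M(q,b)$ has two entries for each function and bucket: the number and the sum of the colors of $Y_q$ that lie in block $b$ and in that bucket. The buckets with count one reveal all colors of $Y_q$ in $b$. The other pairs have empty messages.

We store the array of Lemma 2, with $x=O(r\log n)$ and $y=O(aN\log n)$. We also store the directory, the list of pieces of each block, the hash functions, and tables for $C_q$, $s_q$, the message lengths and the slot addresses. By (7), the level takes $O(r+nN^{-\delta/2})$ words. This sums to $O(n)$ over the levels.

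**Lemma 7.** *All messages on block $b$ can be computed in $\tilde O(N^\kappa(Nr_b+n_b))$ time.*

*Proof.* The *degree* of a color is the number of canonical intervals in which it occurs. From the position lists we can list these intervals for all colors of the block in $\tilde O(n_b)$ time. The total degree is $\tilde O(n_b)$.

Fix a hash function and a bucket, and let $W$ be the total degree of the colors in the bucket. We compute the count and the sum for all $m^2$ pairs at once, splitting by degree as in Alon, Yuster and Zwick [5].

For a color of degree at most $\lambda$, we enumerate all pairs of its intervals. This takes $O(\lambda W)$ time in total.

At most $W/\lambda$ colors remain. Let $E$ be the incidence matrix between the $m$ intervals and these colors, and let $X$ be the diagonal matrix of their names. The remaining counts and sums are the entries of $EE^{\mathsf T}$ and $EXE^{\mathsf T}$. Cutting $E$ into square matrices, we compute both products in time $\tilde O((1+W/(\lambda m))m^\omega)$.

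By (6), the bucket costs $\tilde O(N^{1+\kappa}+N^\kappa W)$ time, including the time to write its entries. Summing over the $2r_b$ buckets and the $O(\log n)$ functions proves the lemma. ∎

**Analysis.** To recover $Y_q$, we copy the slot prefixes that Lemma 2 assigns to $q$. This takes $\tilde O(r)$ time. We then apply Lemma 7 to every block $b'\in C_q$. For each small $q'\ne q$ with $b'\notin C_{q'}$, we look up $s_{q'}(b')$. If it is one of the copied slots, we cancel $M(q',b')$ from the copy. This takes no longer than computing the messages.

We have $Nr_b+n_b=O(\nu(b)n+aN^2)$. By Lemma 1(a) and (7), the total time is
$$\tilde O\big(N^\kappa(\mu n+LaN^2)\big)=\tilde O(rN^{\kappa+\delta}).$$
Finally, $r(n/r)^{\kappa+\delta}$ is increasing in $r$, and $r=O(\hat t)$. This proves Theorem 6. ∎

## 6 Conclusions

Near linear space, the pointer machine bound for set intersection and two-pattern indexing is not explained by the amount of memory that a query must read. The answers of all pairs can share storage that is only slightly larger than the input, while each query reads $O(Q+t)$ words. A RAM lower bound that resembles the one in [1] would have to charge for computation. We end with some open problems.

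1. Is the conjecture of Afshani and Nielsen true as stated? Even in the cell-probe model, we do not know whether the loss in Theorem 4(i) can be removed for some fixed $\varepsilon$.
2. Can the running time approach the number of probes? Theorem 6 computes every message that it cancels, so its exponent stays at $1/3$ even if $\omega=2$.
3. Our bounds need $t$ or $Q$ to be large because Lemma 1 uses many blocks. How many probes does linear space require when $t$ is near $\sqrt n$?
4. Does Theorem 6 extend to FP and 2FP? Our decomposition into canonical intervals does not handle forbidden patterns.

## References

[1] P. Afshani and J. S. Nielsen. Data structure lower bounds for document indexing problems. ICALP 2016.

[2] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.

[3] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

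[4] N. Alon, A. Moitra and B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. STOC 2012.

[5] N. Alon, R. Yuster and U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.

[6] S. Alstrup, G. S. Brodal and T. Rauhe. Optimal static range reporting in one dimension. STOC 2001.

[7] H. Cohen and E. Porat. Fast set intersection and two-patterns matching. Theoretical Computer Science, 2010.

[8] P. Ferragina, N. Koudas, S. Muthukrishnan and D. Srivastava. Two-dimensional substring indexing. PODS 2001.

[9] J. Fischer, T. Gagie, T. Kopelowitz, M. Lewenstein, V. Mäkinen, L. Salmela and N. Välimäki. Forbidden patterns. LATIN 2012.

[10] S. Garg, S. He, Y. Li, P. A. Papakonstantinou and X. Yang. Systematic data structure lower bounds via the query-with-sketch model. CCC 2026. arXiv:2609.18024.

[11] I. Goldstein, T. Kopelowitz, M. Lewenstein and E. Porat. Conditional lower bounds for space/time tradeoffs. WADS 2017.

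[12] S. Li, M. A. Maddah-Ali, Q. Yu and A. S. Avestimehr. A fundamental tradeoff between computation and communication in distributed computing. IEEE Transactions on Information Theory, 2018.

[13] M. A. Maddah-Ali and U. Niesen. Fundamental limits of caching. IEEE Transactions on Information Theory, 2014.

[14] S. Muthukrishnan. Efficient algorithms for document retrieval problems. SODA 2002.

[15] K. Shanmugam, A. M. Tulino and A. G. Dimakis. Coded caching with linear subpacketization is possible using Ruzsa–Szemerédi graphs. ISIT 2017. arXiv:1701.07115.

[16] B. Smith. Refuting the Strong SetIntersection Conjecture. arXiv:2612.48857.

[17] Q. Yan, M. Cheng, X. Tang and Q. Chen. On the placement delivery array design for centralized coded caching scheme. IEEE Transactions on Information Theory, 2017.

[18] A. C.-C. Yao. Coherent functions and program checkers. STOC 1990.
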